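\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\textnormal{\textsc{Moore}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iver}[1]{[\![#1]\!]}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Sur}{Sur}

\title{The average complexity of Moore's state minimization algorithm\\ for any number of final states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed alphabet of $k\geq2$ letters, we determine the distribution and the mean of the number of iterations of Moore's algorithm on a uniform accessible automaton with $n$ states, $f$ of them final. Both are obtained up to an additive $o(1)$, uniformly for $1\leq f\leq n/2$. The mean is $\log_k(\frac nf\log n)+O(1)$. In particular the average complexity is $\Theta(n\log n)$ for automata with one final state.
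\end{abstract}

\section{Introduction}

Every regular language has a smallest deterministic automaton, and computing it is one of the basic operations on automata. Moore's algorithm \cite{Moo56} does so by refining a partition of the $n$ states until it is stable. An iteration takes linear time and up to $n-1$ iterations may be needed. In the worst case it is therefore much slower than Hopcroft's $O(n\log n)$ algorithm \cite{Hop71}.

On average it behaves far better. Bassino, David and Nicaud \cite{BDN09,BDN12} proved that it performs $O(\log n)$ iterations on average when each state is final with a fixed probability. For uniform complete automata on $k\geq2$ letters, David \cite{Dav12} lowered this to $O(\log\log n)$. The order $\Theta(\log\log n)$ was then established for uniform accessible automata, see Carayol and Nicaud \cite{CN12} and Bassino, David and Sportiello \cite{BDS12}. Much earlier, Korshunov \cite{Kor67} had located the analogous parameter of almost all Mealy machines, the degree of distinguishability, up to an additive constant (see also \cite{TB73}). Carrasco and Yovine \cite{CY26} recently studied the first rounds of refinement for more general output labels.

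These analyses rely on final states, or outputs, being found close to every state. They do not cover automata with very few final states. That case was treated by De Felice and Nicaud \cite{DN16} for Brzozowski's algorithm. For Moore's algorithm with one final state we know of no earlier subquadratic bound on the average complexity.

In this paper we find the asymptotic distribution of the number of iterations for every number $f$ of final states, and its mean up to $o(1)$. For $f\leq n/2$ the average complexity is
\[
\Theta\Big(n\log\frac{n\log n}{f}\Big).
\]
For the uniform distribution studied in \cite{BDN09}, the number of iterations is concentrated on two consecutive integers, whose probabilities we compute. For a single final state it is $\log_kn+\log_k\log n+O(1)$ on average, and its fluctuations are given by a branching process.

Section~\ref{sec:prel} fixes the notation and the probabilistic model. The main theorem is stated and proved in Section~\ref{sec:main}, and made explicit at both ends of the range of $f$ in Section~\ref{sec:ends}. Section~\ref{sec:ext} gives two extensions and Section~\ref{sec:open} an open problem.

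\section{Preliminaries}\label{sec:prel}

The integer $k\geq 2$ is fixed, $n$ is large, and $\log$ is the natural logarithm. We write $\iver{\cdot}$ for the indicator of a condition and set
\[
N_\ell=1+k+\dots+k^\ell,\qquad L=\lceil\log^6n\rceil,\qquad \eps=\log^{-2}n .
\]
The constants $C$ and the symbols $O$, $o$, $\Theta$ depend only on $k$ and on quantities declared fixed or bounded. A quantity is \emph{negligible} if it is $O(n^{-c})$ for every $c$. We often use the following form of Chernoff's bound: a binomial variable of mean at most $x/6$ is at least $x$ with probability at most $2^{-x}$.

\subsection{Finite automata}

All automata are complete and deterministic. An automaton has an alphabet $A$ of size $k$, the set of states $Q=\{1,\dots,n\}$, an initial state, and a set $F$ of final states. The state reached from $p$ by reading the word $u$ is $p\cdot u$, and this notation extends to sets of states and of letters. The automaton is \emph{accessible} if every state can be reached from the initial state. Two distinct states $p,q$ are \emph{twins} if $p\cdot a=q\cdot a$ for all $a\in A$. Twins are the M-motifs of \cite{BDS12}.

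\subsection{Myhill--Nerode equivalence and Moore's algorithm}

Write $p\sim_\ell q$ if $\iver{p\cdot u\in F}=\iver{q\cdot u\in F}$ for all words $u$ of length at most $\ell$, and $p\sim q$ if this holds for all words. Moore's algorithm computes $\sim_1,\sim_2,\dots$ from $\sim_0$, one relation per iteration, and stops when nothing changes. Let $\M$ be the number of iterations. If $F\neq\emptyset$ and $F\neq Q$, then
\[
\M\leq\ell+1\quad\Longleftrightarrow\quad {\sim_\ell}={\sim}.
\]
Moreover $\M$ is at most the number of classes of $\sim$, and the running time is $\Theta(n\cdot\M)$; see \cite{BDN09}. Complementing $F$ changes none of these relations, so we may assume that $f=|F|$ satisfies $1\leq f\leq n/2$.

\subsection{Probabilistic model}

We study the uniform distribution on accessible automata with $n$ states, exactly $f$ of them final. Such automata have no nontrivial automorphism, so it does not matter whether the states are labelled.

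Call \emph{arrows} the elements $(p,a)$ of $Q\times A$, together with a bounded number of \emph{extra arrows} that have no source. In the \emph{surjective model}, the map sending each arrow to its target is a uniform surjection onto $Q$, and $F$ is an independent uniform subset of size $f$. With one extra arrow, which points to the initial state, conditioning on accessibility gives the distribution we want.

Let $\omega\in(0,1)$ be the solution of $1-\omega=e^{-k\omega}$ and let $\rho=k(1-\omega)$. We use Korshunov's enumeration theorem \cite{Kor78} in the form given by Amri and Chassaing \cite[Theorem~7]{AC19}.

\begin{theorem}[Korshunov]\label{th:kor}
In the surjective model with one extra arrow, the probability of being accessible tends to $1-\rho>0$.
\end{theorem}

Let $D$ be a Poisson variable of parameter $k\omega$ conditioned to be positive. Its mean is $k$. Let $\Sur(M,n')$ be the number of surjections from $M$ arrows onto $n'$ states.

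\begin{lemma}\label{lem:sur}
Consider a uniform surjection from $M=kn+O(L)$ arrows onto $n'=n+O(L)$ states.
\begin{enumerate}
\item[(a)] Condition on the targets of some arrows, which cover $t<n'$ states. Another arrow points to a given covered state with probability at most $1/n'$, and to a given uncovered state with probability between $1/n'$ and $1/(n'-t)$.
\item[(b)] The joint law of the in-degrees of $L$ given states is at total variation distance $o(1)$ from that of $L$ independent copies of $D$, and has bounded density with respect to it.
\item[(c)] For fixed $m$ and $\sigma$,
\[
\frac{\Sur(M-m,n'-\sigma)}{\Sur(M,n')}=(1+o(1))\Big(\frac\omega n\Big)^m\Big(\frac{1-\omega}{\omega}\Big)^\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a given number of unassigned arrows, the number of surjective completions depends only on the number of uncovered states, and is a nonincreasing function of it. So the covered states are equally likely, the uncovered states are equally likely, and the latter are at least as likely as the former. This gives (a).

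Let $S_i$ be a sum of $i$ independent copies of $D$. The in-degrees are distributed as $n'$ such copies conditioned on $S_{n'}=M$, and
\[
\Sur(M,n')=M!\,(k\omega)^{-M}\Big(\frac{\omega}{1-\omega}\Big)^{n'}\PP(S_{n'}=M).
\]
The density in (b), at a tuple of sum $x$, is $\PP(S_{n'-L}=M-x)/\PP(S_{n'}=M)$. By the local central limit theorem, $\sqrt i\,\PP(S_i=y)$ is bounded, and it tends to a positive constant when $y=ki+o(\sqrt i)$. Both (b) and (c) follow.
\end{proof}

\subsection{A branching process}

Let $(Z_i)$ be the Galton--Watson process with offspring distribution $D$ and $Z_0=f$. The following facts are classical \cite[Chapter~I]{AN72}. The martingale $Z_i/(fk^i)$ has variance $O(1/f)$ and converges, almost surely and in $L^2$, to a variable $W_f$ of mean $1$. The law of $W_f$ has no atom in $(0,\infty)$. Put $\lambda=\EE[1/D]$, so that $1/k\leq\lambda<1$.

\begin{lemma}\label{lem:gw}
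For all integers $i,t\geq0$ we have $\PP(Z_i<fk^{i-t}/2)\leq C\lambda^t$. Consequently $W_f>0$ almost surely and $\PP(|\log_kW_f|\geq t)\leq C\lambda^t$.
\end{lemma}

\begin{proof}
Since $D\geq1$, we always have $Z_i\geq f$, so we may assume $t\leq i$. By Chebyshev's inequality, $\PP(Z_i<Z_tk^{i-t}/2\mid Z_t)\leq C/Z_t$. The inequality between harmonic and arithmetic means gives $\EE[1/Z_{t+1}\mid Z_t]\leq\lambda/Z_t$, hence $\EE[1/Z_t]\leq\lambda^t$. This proves the first claim. Letting $i\to\infty$ bounds the lower tail of $W_f$, and Markov's inequality bounds the upper tail.
\end{proof}

\section{Main result}\label{sec:main}

For $0<b\leq1/2$ let $p_g(b)=b^g+(1-b)^g$. For an integer $r\geq0$ and a real $w>0$, put
\begin{equation}\label{eq:par}
\mu=n(1-b)^{wN_r},\qquad \nu=n^2p_2(b)^{wN_r},\qquad \xi=\iver{k=2}\;\omega\,n\,p_2(b)^{w2^r},
\end{equation}
and define
\[
\Phi_n(b,r,w)=(1+\mu)\exp\Big(-\mu-\frac{\nu-\mu^2}{2}-\xi\Big),\qquad
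\Psi(n,f,\ell)=\EE\,\Phi_n(f/n,\ell,W_f).
\]

\begin{theorem}\label{th:main}
Fix $k\geq2$. For the uniform distribution on accessible automata with $n$ states and $f$ final states over $k$ letters, uniformly in $1\leq f\leq n/2$ and $\ell\geq0$,
\begin{align}
\PP(\M\leq\ell+1)&=\Psi(n,f,\ell)+o(1),\label{eq:law}\\
\EE[\M]&=1+\sum_{i\geq0}\big(1-\Psi(n,f,i)\big)+o(1)=\log_k\frac{n\log n}{f}+O(1).\label{eq:mean}
\end{align}
The average complexity of Moore's algorithm is therefore $\Theta\big(n\log(\frac nf\log n)\big)$.
\end{theorem}

The function $\Phi_n$ accounts for three ways in which $\sim_\ell$ can differ from $\sim$. About $\mu$ states accept no word of length at most $\ell$, and there must be at most one of them. About $(\nu-\mu^2)/2$ unrelated pairs of states accept the same nonempty set of such words. On two letters, about $\xi$ further pairs share one successor and happen to agree elsewhere. The variable $W_f$ measures how fast the set of ancestors of $F$ starts to grow.

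The proof first explores the automaton backwards from $F$, as is done for the diameter of random digraphs in \cite{ABP20}. This replaces $F$ by a set of at least $L/3$ states. We then explore forwards from several states at once, in the spirit of \cite{Dav12,BDS12}, and compute all moments of the number of pairs not yet separated. We work in the surjective model until the proof of the main theorem, where we condition on accessibility.

We start with two properties of $\Phi_n$. Its \emph{exponents} are the three numbers $-wN_r\log(1-b)$, $-wN_r\log p_2(b)$ and $-wk^r\log p_2(b)$. Each is $\Theta(wbk^r)$.

\begin{lemma}\label{lem:phi}
We have $1-\nu/2-\sqrt\nu\leq\Phi_n\leq C/\nu$. If a change of parameters multiplies $n$ by $1+o(1)$ and each exponent by $1+o(1/\log n)$, then it changes $\Phi_n$ by $o(1)$.
\end{lemma}

\begin{proof}
We have $\mu^2\leq\nu$ and $\xi^2\leq\nu$. The lower bound follows from $(1+\mu)e^{-\mu}\geq1-\mu^2/2$. For the upper bound, either $\mu^2\geq\nu/2$ and $\Phi_n\leq C/\mu^2$, or $\Phi_n\leq e^{-\nu/4}$. As for the last claim, if $\nu\geq 1/n$ then the exponents are $O(\log n)$, so $\mu,\nu,\xi$ are multiplied by $1+o(1)$. We conclude by continuity when $\nu$ is bounded and by the upper bound when $\nu\to\infty$. If $\nu<1/n$, both values of $\Phi_n$ are $1-o(1)$.
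\end{proof}

\subsection{Backward exploration}

Let $B_i$ be the set of states from which $F$ can be reached by a word of length at most $i$, and $B_{-1}=\emptyset$. It is a union of classes of $\sim_i$. Let $j$ be the least $i$ with $|B_i|\geq L$, and $j=\infty$ if there is none. If $j$ is finite then $j\leq L$, and we put
\[
K=B_j\setminus B_{j-1},\qquad b=|K|/n,\qquad \theta=\sqrt{p_2(b)} .
\]
The \emph{history} $H$ is defined as follows.
\begin{itemize}
\item If $f\geq L$, then $j=0$, $K=F$ and $b=f/n$. The history is empty; in particular it does not reveal $F$. It is called \emph{good}, and all arrows are called \emph{free}.
\item If $f<L$, the history consists of $F$ and of the arrows pointing into $B_{j-1}$ (into $\bigcup_i B_i$ if $j=\infty$), with their targets. These arrows are \emph{known} and the others are \emph{free}. The history is \emph{good} if $j<\infty$, $L/3\leq|K|\leq2kL$, and at most $2kL$ arrows are known.
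\end{itemize}
Given a good history, the free arrows form a uniform surjection onto $Q\setminus B_{j-1}$, to which Lemma~\ref{lem:sur} applies. Every arrow leaving a state outside $B_j$ is free.

\begin{lemma}\label{lem:back}
\begin{enumerate}
\item[(a)] The history is good with probability $1-O(n^{-1/2})$. With probability $1-O(n^{-3})$, it is good or $j=\infty$.
\item[(b)] If $f<L$, then $\PP(|j-\log_k(L/f)|\geq t)\leq C\lambda^t+O(n^{-1/2})$.
\item[(c)] One can couple $H$ and $W_f$ so that $|K|=(1+O(\eps))fk^jW_f$ with probability $1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\geq L$, only (c) needs proof, and it is Chebyshev's inequality.

Let $f<L$. Process $L$ states in backward breadth-first order from $F$, continuing with arbitrary states if the search dies out. Processing a state means revealing all its incoming arrows. At each step the remaining arrows form a uniform surjection onto the unprocessed states. So the successive in-degrees $d_1,\dots,d_L$ have the law considered in Lemma~\ref{lem:sur}(b), and given them, the revealed arrows are drawn uniformly without replacement. By the density bound and Chernoff's bound for sums of copies of $D$, outside an event of negligible probability,
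\[
|d_1+\dots+d_t-kt|\leq L/10\qquad\text{for all }t\leq L.
\]
Assume this, so that at most $2kL$ arrows are revealed. Call a revealed arrow \emph{wasted} if it is an extra arrow or if its source had already been discovered. Each arrow is wasted with conditional probability $O(L/n)$. Hence some arrow is wasted with probability $O(L^2/n)$, and more than three are with probability $O(n^{-3})$.

Suppose that at most three are wasted and that $j<\infty$. Let $t=|B_{j-1}|<L$. Then
\[
kt\leq d_1+\dots+d_t+L/10\leq|B_j|+3+L/10\leq1.2\,|B_j| .
\]
Thus $|K|=|B_j|-t\geq0.4L$ and the history is good. If no arrow is wasted, the sizes $|B_i\setminus B_{i-1}|$ for $i\leq j$ are the generation sizes of the forest with $f$ roots and offspring numbers $d_1,d_2,\dots\geq1$. In particular $j<\infty$. This proves (a).

Let $\tilde\jmath$ be the first $i$ with $Z_0+\dots+Z_i\geq L$. When no arrow is wasted, $(j,|K|)$ is the same function of $d_1,\dots,d_L$ as $(\tilde\jmath,Z_{\tilde\jmath})$ is of the first $L$ offspring numbers of the branching process. Now $\PP(\tilde\jmath\leq i)\leq fN_i/L$ and $\PP(\tilde\jmath>i)\leq\PP(Z_i<L)$. Lemma~\ref{lem:gw} and the density bound give (b).

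By the total variation bound, the two pairs can be made equal with probability $1-o(1)$. Given the process up to time $\tilde\jmath$, the variable $fk^{\tilde\jmath}W_f$ is a sum of $Z_{\tilde\jmath}$ independent copies of $W_1$. Since $Z_{\tilde\jmath}\geq L/3$ with probability $1-o(1)$ and $\eps^2L\to\infty$, Chebyshev's inequality gives (c).
\end{proof}

\subsection{Forward exploration}

Fix an integer $s\geq2$ and a partition $\Pi$ of $\{1,\dots,s\}$ into parts of size at least two. Choose a uniform $s$-tuple of distinct states, the \emph{roots}, independently of the automaton. The partition $\Pi$ splits the set $R$ of roots into \emph{blocks}. We define:
\begin{itemize}
\item $\cE_i$, the event that each block lies in one class of $\sim_{j+i}$;
\item $\Gamma_i$, the set of states reached from $R$ by words of length at most $i$, with $\Gamma_{-1}=\emptyset$;
\item $V_i$, the union of the sets $P\cdot u$ such that $P$ is a block, $|u|\leq i$ and $|P\cdot u|\geq2$.
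\end{itemize}
Put $v_i=|V_i|$. The set $V_i$ consists of the states constrained by $\cE_i$. It is the vertex set of a branching version of the dependency graph of \cite{BDN09}.

When arrows are exposed one by one, a \emph{collision} is an arrow whose target is a root or the target of an earlier arrow. In whatever order they are exposed, the arrows leaving a set $Y$ produce
\[
\col(Y)=s+k|Y|-|R\cup Y\cdot A|
\]
collisions. This number is nondecreasing in $Y$. Put $\kappa_i=\col(\Gamma_{i-1})$ and $m=|R\cdot A\setminus V_1|$.

\begin{lemma}\label{lem:growth}
We have $m\leq\kappa_1$ and $v_1=ks+s-\kappa_1-m$. For all $i\geq0$,
\[
kv_i+s-2\col(V_i)\leq v_{i+1}\leq kv_i+s .
\]
\end{lemma}

\begin{proof}
Since $R\subseteq V_{i+1}\subseteq R\cup V_i\cdot A$, we have $v_{i+1}=kv_i+s-\col(V_i)-|V_i\cdot A\setminus V_{i+1}|$. If $y\in V_i\cdot A\setminus V_{i+1}$, then $P\cdot ua=\{y\}$ for some $P,u,a$ with $|u|\leq i$ and $|P\cdot u|\geq2$. So $y$ is the target of at least two arrows leaving $V_i$, and there are at most $\col(V_i)$ such states.
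\end{proof}

The next two lemmas show that each constrained state costs a factor $\theta$.

\begin{lemma}\label{lem:bern}
Let $f\geq L$ and let $Y$ be a given set of $O(b^{-1}\log n)$ states. Consider an event that depends only on $F\cap Y$, and let $x$ be its probability when states are final independently with probability $b$. Then its true probability is $(1+O(\eps))x$, up to a negligible term.
\end{lemma}

\begin{proof}
Under both laws, $Y$ contains at least $t$ final states with probability at most $\binom{|Y|}{t}b^t$, which is negligible for $t=\lceil\log^2n\rceil$. Take an outcome with fewer final states and reveal it state by state. At each step the conditional probability of being final is $b(1+O(\eta))$, where $\eta=L^{-1}\log^2n$. The ratio of the two probabilities of this outcome is therefore $\exp(O(\eta\log^2n+\eta b|Y|))=1+O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:cost}
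Fix a good history, an integer $h\geq0$ with $k^h\leq n^{1/16}$, and a number $U\leq Cb^{-1}\log n$. Let $\cB$ be an event determined by the roots and by the arrows leaving $\Gamma_{h-1}$. Up to a negligible term,
\[
\PP(\cB\text{ holds, and for some }i\text{ both }\cE_i\text{ and }v_i\geq U\text{ hold}\mid H)\leq(1+O(\eps))\,\theta^U\,\PP(\cB\mid H).
\]
The error terms are uniform in $H$, $h$, $U$ and $\cB$.
\end{lemma}

\begin{proof}
We may assume $U>0$. Let $\tau$ be the first $i$ with $v_i\geq U$. The event implies $\tau<\infty$ and $\cE_\tau$. By Lemma~\ref{lem:growth}, $v_\tau\leq kU+s$.

Suppose $j=0$, and condition on the roots and on all arrows. Join two states of $V_\tau$ when they lie in a common set $P\cdot u$ with $|u|\leq\tau$. The connected components have at least two states, and $\cE_\tau$ says that each is contained in $F$ or disjoint from it. Since $p_g(b)\leq\theta^g$ for $g\geq2$, Lemma~\ref{lem:bern} gives the bound.

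Suppose $j>0$, so that $b=\Theta(L/n)$. We may assume $U>s$, since $\theta^s=1-O(b)$. Condition on the roots and on the arrows leaving $\Gamma_{h-1}$. By increasing $|u|<\tau$, go through the triples $(P,u,a)$ with $|P\cdot u|\geq2$. For each, expose those free arrows with letter $a$ and source in $P\cdot u$ that are not yet exposed. The step \emph{succeeds} if $P\cdot ua$ is contained in $B_j$ or disjoint from it. On $\cE_\tau$ every step succeeds, because the states of $P\cdot ua$ are $\sim_j$-equivalent.

Altogether at most $kU+O(n^{1/16})=O(nL^{-1}\log n)$ free arrows are exposed, counting those we conditioned on. By Lemma~\ref{lem:sur}(a), each points into $K$ with conditional probability at most $2b$. Given $H$, the probability that more than $\log^2n$ of them do so is thus negligible, and we stop the process if this happens. Until then, by the same lemma, each new arrow points into $K$, equivalently into $B_j$, with conditional probability $b(1+O(\eta))$, where $\eta=L^{-1}\log^2n$.

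Put $q=1-b+Cb\eta$ with $C$ large. A step that exposes $g\geq2$ arrows succeeds with probability at most $(1-b+O(b\eta))^g+(2b)^g\leq q^g$. If it exposes one arrow, another arrow of the step already dictates the required outcome, and the probability is at most $q$. Hence
\[
\iver{\text{all steps so far succeeded}}\cdot q^{-(\text{number of arrows exposed in these steps})}
\]
is a supermartingale. If $\tau<\infty$, then $kv_{\tau-1}\geq U-s$ arrows leave $V_{\tau-1}$, and all but $O(n^{1/16})$ of them are exposed during the steps. So the probability that the process is completed with success is at most $q^{U-O(n^{1/16})}=(1+O(\eps))\theta^U$.
\end{proof}

A first consequence is a crude bound, which will control rare events in the mean.

\begin{lemma}\label{lem:crude}
We have $\PP(\M>2L+1)=O(n^{-3})$.
\end{lemma}

\begin{proof}
If $j=\infty$, fewer than $L$ states can reach $F$, so $\sim$ has at most $L$ classes and $\M\leq L$. By Lemma~\ref{lem:back}(a) we may thus assume that $H$ is good. If $\M>2L+1$, there are states with $p\sim_{j+L}q$ and $p\not\sim q$. It suffices to show that a uniform pair of roots, forming one block, has this property with probability $O(n^{-5})$.

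Without conditioning on $H$, expose the arrows leaving $V_0$, then $V_1\setminus V_0$, and so on. Each of the first $kn/\log n$ arrows is a collision with conditional probability $O(1/\log n)$. So, outside an event of negligible probability, the first $t$ arrows contain at most $t/10$ collisions whenever $\log^2n\leq t\leq kn/\log n$. Lemma~\ref{lem:growth} then gives $v_{i+1}\geq1.6\,v_i$ whenever $\log^2n\leq v_i\leq n/\log n$.

Let $u$ be a shortest word separating $p$ and $q$; its length exceeds $L$. As $u'$ ranges over the prefixes of $u$, the pairs $(p\cdot u',q\cdot u')$ are distinct, and each has two distinct entries. Hence $v_i^2>i$ for $i\leq L$. So $v_i\geq\log^2n$ at $i=\lceil\log^4n\rceil$, and geometric growth gives $v_L>n/\log n$. Apply Lemma~\ref{lem:cost} with $h=0$ and with $U$ defined by $\theta^U=n^{-5}$. This $U$ is $O(b^{-1}\log n)$, hence less than $n/\log n$.
\end{proof}

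\subsection{Counting the pairs that are not yet separated}

Given a good history, let $r_*$ be the least $r$ with $n^2p_2(b)^{N_r}\leq1$. In this subsection $\mu,\nu,\xi$ are the values \eqref{eq:par} at $(b,r,1)$. We have $k^{r_*}=\Theta(b^{-1}\log n)$, and since $N_{r+1}\geq kN_r$,
\begin{equation}\label{eq:window}
\nu\geq n\ \text{ for }r\leq r_*-2,\qquad \nu\leq n^{-2}\ \text{ for }r\geq r_*+1 .
\end{equation}
Let $r$ be one of $r_*-2,\dots,r_*+1$, and let $h=\min(r,\lfloor\frac1{16}\log_kn\rfloor)$. Then $h\to\infty$. Also $h$ does not depend on $H$, since for $j>0$ the minimum is attained by its second term.

A \emph{merge} is a block $\{x,x'\}$ of size two together with a letter $a$ such that $x\cdot a=x'\cdot a$. Each merge causes a collision. A tuple of roots is \emph{regular} if $\kappa_h=0$, or if $k=2$, no block has two merges, and $\kappa_h$ equals the number of merges. It is \emph{irregular} if it is not regular and no block of size two consists of twins. In a regular tuple the number of merges is $m$, no block contains twins, and no root lies on a cycle of length at most $h$.

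Let $T_\Pi$ and $T'_\Pi$ be the numbers of regular and of irregular tuples that satisfy $\cE_r$. Put
\[
\psi_2=\nu+2\xi,\qquad \psi_g=n^gp_g(b)^{N_r}\quad(g\geq3).
\]

\begin{lemma}\label{lem:mom}
Fix $\Pi$. For all good histories outside a set of probability $O(n^{-1/16})$,
\[
\EE[T'_\Pi\mid H]\leq n^{-1/16}(1+\nu)^{s/2},\qquad
\EE[T_\Pi\mid H]=(1+o(1))\prod_{P\in\Pi}\psi_{|P|}+O(1/n).
\]
When $\nu\geq n$, the term $o(1)$ is $O(\eps)$.
\end{lemma}

\begin{proof}
\emph{Step 1: collisions beyond depth $h$.}
By Lemma~\ref{lem:sur}(a), if $k^i\leq n/\log n$ then $\kappa_i$ is dominated by a binomial variable of mean $O(k^{2i}/n)$. Let $\cG$ be the event that $\kappa_i\leq\log^2n+Ck^{2i}/n$ for all such $i$. For $C$ large it fails with negligible probability. After discarding histories of total probability $O(1/n)$, we have $\PP(\cG\text{ fails}\mid H)\leq n^{-s-1}$.

Write $\kappa=\kappa_h$. Iterating Lemma~\ref{lem:growth} gives
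\[
v_r\geq sN_r-k^{r-1}(\kappa_1+m)-2\sum_{i=2}^rk^{r-i}\kappa_i .
\]
We bound $\kappa_i$ by $\kappa$ for $i\leq h$, and use $\cG$ for $i>h$. On $\cG$ this yields
\begin{equation}\label{eq:U}
v_r\geq U-\Delta,\qquad U=sN_r-2mN_{r-1}-(\kappa-m)(N_{r-1}+N_{r-2}),
\end{equation}
where $\Delta=C(k^rn^{-1/16}\log^2n+k^{2r}/n)$. Since $bk^r=O(\log n)$ and $b\geq L/(3n)$, we have $b\Delta=O(\eps)$.

\emph{Step 2: irregular tuples.}
We always have $m\leq\kappa$. Suppose $m=\kappa$. Each of the $m$ states of $R\cdot A\setminus V_1$ is the image of a whole block under one letter. As there are only $m$ collisions, these blocks have size two, and merges account for all the collisions. Therefore an irregular tuple has $\kappa>m$, or else $k\geq3$ and $m\geq1$.

There are $O(1)$ arrows leaving $R$, each a collision with conditional probability $O(1/n)$. There are $O(n^{1/16})$ arrows leaving $\Gamma_{h-1}$, each a collision with conditional probability $O(n^{-15/16})$. So, without conditioning on $H$, given values of $m\leq ks$ and $\kappa$ occur with probability $O(n^{-m})(Cn^{-7/8})^{\kappa-m}$.

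Let $y=\sqrt{1+\nu}/n$. Then $1/n\leq y\leq1$ and $\theta^{N_r}\leq y$. Since $N_{r-1}\leq N_r/k$ and $N_{r-1}+N_{r-2}\leq\frac34N_r$,
\[
\min(1,\theta^U)\leq y^{U/N_r}\leq y^s\,n^{2m/k+3(\kappa-m)/4}.
\]
For each value of $(m,\kappa)$, apply Lemma~\ref{lem:cost} with $U-\Delta$ in place of $U$. Multiply by the number of tuples and average over $H$. Up to a negligible term,
\[
\EE\Big[\frac{T'_\Pi}{(1+\nu)^{s/2}}\,\iver{H\text{ is good}}\Big]\leq C\sum_{m,\kappa}n^{-m(1-2/k)}\,(Cn^{-1/8})^{\kappa-m}.
\]
The sum runs over the values possible for an irregular tuple, so it is $O(n^{-1/8})$. Markov's inequality gives the first claim.

\emph{Step 3: the probability of being regular.}
Prescribe $m$ merges in distinct blocks of size two, with $m=0$ if $k\geq3$. Let $\cB$ be the event that the tuple is regular with exactly these merges. If $j>0$, let $\cB'$ be the event that in addition $\Gamma_h\cap B_j=\emptyset$. If $j=0$, let $\cB'=\cB$. Let $\pi_m$ be the probability, given $H$, that in each of $m$ given disjoint pairs of free arrows the two targets coincide. Then $\pi_0=1$, and $\pi_m=(1+o(1))(\omega/n)^m$ by Lemma~\ref{lem:sur}(c). We claim that
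\begin{equation}\label{eq:shape}
(1-O(n^{-1/2}))\,\pi_m\leq\PP(\cB'\mid H)\leq\PP(\cB\mid H)\leq(1+O(n^{-1/2}))\,\pi_m .
\end{equation}
A free arrow and a known arrow never share a target. A merge of two known arrows requires $j>0$ and two roots in $B_j$, which has probability $O(L^2/n^2)$. This gives the upper bound.

For the lower bound, when $j>0$ the roots avoid $B_j$ with probability $1-O(L/n)$. The merges then occur with probability $\pi_m$. Given that they do, identifying the two arrows of each merge leaves a uniform surjection. By Lemma~\ref{lem:sur}(a), with probability $1-O(n^{-7/8})$ the arrows leaving $\Gamma_{h-1}$ cause no further collision and, when $j>0$, avoid $K$. This proves \eqref{eq:shape}.

\emph{Step 4: regular tuples.}
On $\cB$, call \emph{node} a pair $(P,u)$ where $P$ is a block, $|u|\leq r$, and $u$ does not start with the letter of a merge of $P$. The \emph{positions} of this node are the pairs $(x,u)$ with $x\in P$, and $(x,u)$ carries the state $x\cdot u$. There are exactly $U=sN_r-2mN_{r-1}$ positions. Put
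\[
\alpha=\prod_{\text{nodes }(P,u)}p_{|P|}(b)=p_2(b)^{-mN_{r-1}}\prod_{P\in\Pi}p_{|P|}(b)^{N_r}.
\]
We show that
\begin{equation}\label{eq:reg}
\PP(\cB\cap\cE_r\mid H)=(1+O(\eps))\,\pi_m\alpha+O(n^{-s-1}).
\end{equation}

Let $j=0$, and condition on roots and arrows for which $\cB$ and $\cG$ hold. Every state of $V_r$ is carried by a position. By \eqref{eq:U}, at most $2\Delta$ positions share their state with another position. Set aside the nodes that contain such a position. If states are final independently, each remaining node satisfies its constraint with probability $p_{|P|}(b)$, independently of all other nodes. For the nodes set aside, both the probability of their constraints and the product of their factors in $\alpha$ lie between $(1-b)^{2s\Delta}=1-O(\eps)$ and $1$. Lemma~\ref{lem:bern} and \eqref{eq:shape} give \eqref{eq:reg}.

Let $j>0$. Since $b^2N_r=O(\eps)$, both $\alpha$ and $\theta^U$ are $(1+O(\eps))(1-b)^U$. The upper bound in \eqref{eq:reg} follows from \eqref{eq:U}, \eqref{eq:shape} and Lemma~\ref{lem:cost}. For the lower bound, note that $\cE_r$ holds if no position carries a state of $B_j$. Indeed a root then accepts no word of length at most $j+r$, except possibly words that start with the letter of its merge. Condition on an outcome of the first $h$ levels in $\cB'$, and expose the arrows leading to the remaining positions, level by level. As long as $B_j$ is avoided they are free, and each avoids $K$ with conditional probability at least $1-b(1+O(L^{-1}\log n))$. So all of them avoid $K$ with probability at least $(1-O(\eps))(1-b)^U$. This proves \eqref{eq:reg}.

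Finally multiply \eqref{eq:reg} by the number $(1+O(1/n))n^s$ of tuples, and sum over the choices of merges. A block of size $g$ without a merge contributes the factor $n^gp_g(b)^{N_r}$. For $k=2$, each of the two possible merges of a block of size two contributes $(1+o(1))\omega np_2(b)^{N_r-N_{r-1}}=(1+o(1))\xi$. This gives the second claim. If $\nu\geq n$, then $\xi/\nu\leq n^{-1/2}$. The terms with $m\geq1$ are then absorbed in the relative error $O(\eps)$ of the term $m=0$.
\end{proof}

Let $X_\ell$ be the number of unordered pairs of distinct states that are $\sim_\ell$-equivalent and are not twins. Fix an integer $z\geq1$, and let $X^\circ_\ell\leq X_\ell$ count those pairs in which neither state lies on a cycle of length at most $z$. Both numbers are nonincreasing in $\ell$.

\begin{proposition}\label{prop:main}
In the surjective model, with $\ell_*=j+r_*$:
\begin{enumerate}
\item[(a)] with probability $1-O(n^{-1/16})$, the history is good and $X_{\ell_*+1}=0$;
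\item[(b)] with probability $1-O(\eps)$, the history is good and $X^\circ_{\ell_*-2}>0$;
\item[(c)] both $\PP(X_\ell=0)$ and $\PP(X_\ell^\circ=0)$ equal $\Psi(n,f,\ell)+o(1)$, uniformly in $f$ and $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r_*-2\leq r\leq r_*+1$, and write $X=X_{j+r}$ and $X^\circ=X^\circ_{j+r}$. We index $T$ and $T'$ by the sizes of the blocks. Then $T_2\leq2X^\circ\leq2X\leq T_2+T_2'$. Part (a) follows from Lemmas~\ref{lem:back} and~\ref{lem:mom}, from \eqref{eq:window} and from Markov's inequality.

Two pairs are disjoint, share one state, or are equal. Hence
\[
X^2\leq\tfrac14(T_{2,2}+T'_{2,2})+T_3+T'_3+X .
\]
Also $\psi_3\leq\nu^{3/2}$. When $\nu\geq n$, Lemma~\ref{lem:mom} thus gives $\EE[X^\circ\mid H]\geq(1-O(\eps))\nu/2$ and $\EE[X^2\mid H]\leq(1+O(\eps))\nu^2/4$. By the Cauchy--Schwarz inequality, $\PP(X^\circ=0\mid H)=O(\eps)$. This proves (b). The same computation gives $\PP(X^\circ=0\mid H)=o(1)$ whenever $\nu\to\infty$.

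For (c), we restrict to a set of histories of probability $1-o(1)$ on which Lemma~\ref{lem:mom} applies to all partitions with $s\leq s_n$, where $s_n\to\infty$ slowly. We claim that, uniformly on this set,
\begin{equation}\label{eq:cond}
\PP(X=0\mid H)=\Phi_n(b,r,1)+o(1),\qquad \PP(X^\circ=0\mid H)=\Phi_n(b,r,1)+o(1).
\end{equation}
It suffices to check this along sequences of $(n,f,H,r)$ for which $\nu\to\infty$ or $(\mu,\nu,\xi)$ converges. In the first case all terms tend to $0$.

In the second case, let $(\bar\mu,\bar\nu,\bar\xi)$ be the limit. We have $\EE[X-X^\circ\mid H]\leq\EE[T_2'\mid H]\to0$, so we only consider $X$. Put $N=N_r$, which tends to infinity, and $x_i=nb^i(1-b)^{N-i}$. Then $x_0=\mu$, $x_1\geq x_2\geq\cdots$, and $\nu=\sum_i\binom Nix_i^2\geq Nx_1^2$. For $g\geq3$ it follows that
\[
0\leq\psi_g-\mu^g=\sum_{i\geq1}\binom Nix_i^g\leq\nu\,(\nu/N)^{(g-2)/2}\longrightarrow0 .
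\]
So $\psi_g\to\bar\mu^g$ for $g\geq3$, while $\psi_2\to\bar\nu+2\bar\xi$.

Let $G$ be the graph on $Q$ whose edges are the pairs counted by $X$. Let $G_\infty$ be the disjoint union of a clique on $Y_1$ vertices and of $Y_2$ isolated edges, where $Y_1$ and $Y_2$ are independent Poisson variables of means $\bar\mu$ and $(\bar\nu-\bar\mu^2)/2+\bar\xi$. Take a fixed graph $J$ without isolated vertices, and let $\Pi$ be its partition into connected components. The number of injective homomorphisms from $J$ to $G$ lies between $T_\Pi$ and $T_\Pi+T'_\Pi$. Its conditional mean therefore tends to $\prod_P\lim\psi_{|P|}$.

This limit is also the mean number of injective homomorphisms from $J$ to $G_\infty$, by the formula for the factorial moments of a Poisson variable. Indeed a component of size $g\geq3$ must go into the clique and contributes $\bar\mu^g$. A component of size two goes into the clique or onto an isolated edge, and contributes $\bar\mu^2+2\EE[Y_2]=\bar\nu+2\bar\xi$.

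Each power of the number of edges of a graph is a fixed linear combination of such homomorphism counts. So every conditional moment of $X$ tends to the corresponding moment of $X_\infty=\binom{Y_1}2+Y_2$. We have $\EE[X_\infty^t]\leq(Ct)^{2t}$, hence $\sum_t\EE[X_\infty^t]^{-1/(2t)}=\infty$. By Carleman's criterion for the half-line \cite{ST43}, these moments determine the law of $X_\infty$ among laws on $[0,\infty)$. Thus $X$ converges in law to $X_\infty$. Since $\PP(X_\infty=0)=\PP(Y_1\leq1)\PP(Y_2=0)$, this proves \eqref{eq:cond}.

By monotonicity, \eqref{eq:window} and Lemma~\ref{lem:phi}, the estimate \eqref{eq:cond} extends to all $r\geq r_*-2$. Now use the coupling of Lemma~\ref{lem:back}(c), with $\ell=j+r$. With probability $1-o(1)$, the exponents of $\Phi_n(b,r,1)$ and of $\Phi_n(f/n,\ell,W_f)$ have ratios $1+O(\eps)$. This is immediate for $j=0$. For $j>0$ it holds because $bk^r=(1+O(\eps))(f/n)k^\ell W_f$, while $b$, $f/n$ and $k^{-r}$ are all $O(L/n)$. By Lemma~\ref{lem:phi}, we may replace $\Phi_n(b,r,1)$ by $\Phi_n(f/n,\ell,W_f)$ in \eqref{eq:cond}. For $\ell<\ell_*-2$ both sides of the resulting estimate are $o(1)$, again by monotonicity and Lemma~\ref{lem:phi}. Taking expectations gives (c).
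\end{proof}

\subsection{Accessible automata}

\begin{proof}[Proof of the main theorem]
We use the surjective model with one extra arrow. By Theorem~\ref{th:kor}, conditioning on accessibility multiplies probabilities by at most a constant.

\emph{Reduction to $X_\ell$.}
Twins that are $\sim_0$-equivalent are equivalent, so $X_\ell=0$ implies $\M\leq\ell+1$. The converse holds on the event of Proposition~\ref{prop:main}(a), where only twins can be equivalent. For \eqref{eq:law} it thus suffices to show that
\begin{equation}\label{eq:acc}
\PP(X_\ell=0\mid\text{accessible})=\Psi+o(1),\qquad\text{where }\Psi=\Psi(n,f,\ell).
\end{equation}

\emph{Conditioning on accessibility.}
A \emph{source cycle} is a cycle of arrows whose states all have in-degree one, the extra arrow being counted. Distinct source cycles are disjoint, and an accessible automaton has none. Let $Y$ be the number of source cycles of length at most $z$, and write $(Y)_t=Y(Y-1)\cdots(Y-t+1)$.

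There are $(1+o(1))(kn)^i/i$ potential cycles of length $i$. By Lemma~\ref{lem:sur}(c), given disjoint cycles of total length $\sigma$ are all source cycles with probability $(1+o(1))((1-\omega)/n)^\sigma$. Hence, for fixed $t$,
\[
\EE[(Y)_t]\to\gamma^t,\qquad\text{where }\gamma=\sum_{i=1}^z\frac{\rho^i}{i}.
\]

Condition on $t$ given cycles of length at most $z$ being source cycles, and let $S$ be their set of states. The automaton induced on $Q\setminus S$ follows the surjective model, the arrows entering from $S$ being extra arrows. It has $n-|S|$ states, of which $f'=|F\setminus S|$ are final. If $f\leq\sqrt n$, then $f'=f$ with probability $1-o(1)$. If $f>\sqrt n$, then $f'=f+O(1)$, even after complementing $F$ if necessary, and both $W_f$ and $W_{f'}$ are $1+O(\eps)$ with probability $1-o(1)$. In both cases Lemma~\ref{lem:phi} shows that $\Psi$ changes by $o(1)$.

Let $X'_\ell$ be the analogue of $X_\ell$ in the induced automaton. By Proposition~\ref{prop:main}(c), it vanishes with conditional probability $\Psi+o(1)$. Moreover $X_\ell^\circ\leq X'_\ell\leq X_\ell$, and the same proposition gives $\PP(X^\circ_\ell=0<X_\ell)=o(1)$. Since $(Y)_t$ has a bounded second moment, this last event contributes $o(1)$ to its mean. Summing over the choices of cycles, we obtain
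\[
\EE\big[(Y)_t\,\iver{X_\ell=0}\big]=\gamma^t\,\Psi+o(1).
\]
The Bonferroni inequalities now give $\PP(Y=0)=e^{-\gamma}+o(1)$ and $\PP(Y=0,\,X_\ell=0)=e^{-\gamma}\Psi+o(1)$. Accessibility implies $Y=0$. By Theorem~\ref{th:kor}, the two events differ by a set of probability $e^{-\gamma}-(1-\rho)+o(1)$. As $e^{-\gamma}\to1-\rho$ when $z\to\infty$, this proves \eqref{eq:acc}, and hence \eqref{eq:law}.

\emph{The mean.}
Put $\ell_0=\log_k(n\log n/f)$. For a good history, $\ell_*-\ell_0$ equals $O(1)$ if $j=0$, and $j-\log_k(L/f)+O(1)$ if $j>0$. On the event of Proposition~\ref{prop:main}(a) we have $\M\leq\ell_*+2$. If the event of part (b) also holds, then $\M\geq\ell_*$. With Lemma~\ref{lem:back}(b), this gives
\[
\PP(\M\geq\ell_0+t)\leq C\lambda^t+O(n^{-1/16}),\qquad \PP(\M\leq\ell_0-t)\leq C\lambda^t+O(\eps),
\]
in the accessible model as well. We use the first bound for values of $\M$ up to $2L+1$, and Lemma~\ref{lem:crude} with $\M\leq n$ beyond. The second is needed for only $O(\log n)$ values. Therefore
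\begin{equation}\label{eq:tails}
\sum_{\ell\geq\ell_0+t}\PP(\M>\ell+1)+\sum_{0\leq\ell\leq\ell_0-t}\PP(\M\leq\ell+1)\leq C\lambda^t+o(1).
\end{equation}
In particular $\EE[\M]=\ell_0+O(1)$.

The function $\Psi$ has similar tails. Let $t'=|\ell-\ell_0|$ exceed a large constant. The exponents of $\Phi_n(f/n,\ell,W_f)$ are $\Theta(W_fk^{\ell-\ell_0}\log n)$. By Lemma~\ref{lem:gw}, $|\log_kW_f|\leq t'/2$ except with probability $O(\lambda^{t'/2})$. In that case $\nu\leq n^{-t'}$ if $\ell>\ell_0$, and $\nu\geq n$ if $\ell<\ell_0$. By Lemma~\ref{lem:phi}, \eqref{eq:tails} remains true with $\Psi(n,f,\ell)$ in place of $\PP(\M\leq\ell+1)$ and $\sqrt\lambda$ in place of $\lambda$.

Finally $\EE[\M]=1+\sum_{\ell\geq0}\PP(\M>\ell+1)$. Apply \eqref{eq:law} to the terms with $|\ell-\ell_0|<t$, let $n\to\infty$, and then let $t\to\infty$. This proves \eqref{eq:mean}.
\end{proof}

\section{Uniform automata and automata with few final states}\label{sec:ends}

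We first return to the distribution of \cite{BDN09}, in which the set of final states is unrestricted.

\begin{corollary}\label{cor:unif}
Let $\ell_n$ be the least $\ell$ with $N_\ell\geq\frac32\log_2n$, and let
\[
\Lambda_n=n^2\,2^{-N_{\ell_n}-1}+\iver{k=2}\;\omega\,n\,2^{-2^{\ell_n}} .
\]
For the uniform distribution on accessible automata with $n$ states,
\[
\PP(\M=\ell_n+1)=e^{-\Lambda_n}+o(1),\qquad \PP(\M=\ell_n+2)=1-e^{-\Lambda_n}+o(1),
\]
and $\EE[\M]=\ell_n+2-e^{-\Lambda_n}+o(1)$.
\end{corollary}

\begin{proof}
Condition on $f=\min(|F|,n-|F|)$. Outside an event of negligible probability, $f\geq n/2-n^{2/3}$. Then $p_2(f/n)=\frac12+O(n^{-2/3})$, and $W_f=1+O(\eps)$ with probability $1-o(1)$. Also $(1-f/n)^2\leq p_2(f/n)^{3/2}$, so $\mu^2\leq\nu^{3/2}/n$, and $\mu\to0$ whenever $\nu$ is bounded. As in the proof of Lemma~\ref{lem:phi}, we get $\Psi(n,f,\ell_n)=e^{-\Lambda_n}+o(1)$. We have $\nu\to\infty$ at $\ell_n-1$. We have $\nu\to0$ at $\ell_n+1$, because $N_{\ell_n+1}\geq3\log_2n$. This gives the distribution, and \eqref{eq:tails} gives the mean.
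\end{proof}

For example, let $k=2$, so that $\omega=0.7968\ldots$, and let $n\sim x\,2^{2^\ell}$ with $x>0$ fixed and $\ell\to\infty$. The algorithm stops after $\ell+1$ iterations with limiting probability $e^{-x^2-\omega x}$, and otherwise after $\ell+2$. At the other end of the range there is no such concentration.

\begin{corollary}\label{cor:few}
Fix $f\geq1$, and let
\[
I_n=\Big\lceil\log_k\frac{(k-1)\,n\log n}{f\,W_f}\Big\rceil .
\]
For the uniform distribution on accessible automata with $n$ states and $f$ final states, the total variation distance between $\M$ and $I_n$ tends to $0$, and $\EE[\M]=\EE[I_n]+o(1)$. The average complexity of Moore's algorithm is $\Theta(n\log n)$.
\end{corollary}

\begin{proof}
Let $\ell=\ell_0+O(1)$ and $x=fW_fk^{\ell+1}/((k-1)n\log n)$. Then $\nu=n^{2-2x(1+o(1))}$. By Lemma~\ref{lem:phi}, $\Phi_n$ tends to $1$ when $x\geq1+\delta$ and to $0$ when $x\leq1-\delta$, for any fixed $\delta>0$. The distribution function of $\log W_f$ is uniformly continuous, so
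\[
\Psi(n,f,\ell)=\PP(x\geq1)+o(1)=\PP(I_n\leq\ell+1)+o(1).
\]
The tails of $\M$ and of $I_n$ are controlled by \eqref{eq:tails} and Lemma~\ref{lem:gw}.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Bernoulli distributions with any parameter}

Let each state be final independently with probability $p=p(n)\in(0,\frac12]$, conditioned on $F\neq\emptyset$ and $F\neq Q$. Theorem~\ref{th:main} is uniform in $f$, so it can be averaged over $f=\min(|F|,n-|F|)$.

Here $\EE[\log f]=\log\max(1,np)+O(1)$. The upper bound follows from Jensen's inequality and $\EE[f]\leq1+np$. For the lower bound, $f\geq1$ always holds, and when $np\geq1$ Chebyshev's inequality gives $f\geq np/2$ with probability $1-O(1/(np))$. Hence, uniformly in $p$,
\[
\EE[\M]=\log_k\min(n,1/p)+\log_k\log n+O(1).
\]

\subsection{Minimal automata with few final states}

By Proposition~\ref{prop:main}(a) and Theorem~\ref{th:kor}, with probability $1-o(1)$ any two distinct equivalent states are twins. By Lemma~\ref{lem:sur}(a), the mean number of pairs of twins is $O(n^{2-k})$. So for $k\geq3$ a uniform accessible automaton with $f$ final states is minimal with probability $1-o(1)$, uniformly for $1\leq f\leq n-1$. For Bernoulli distributions with a fixed parameter, this is due to Bassino, David and Sportiello \cite{BDS12}.

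\section{Open problem}\label{sec:open}

With one final state, the average cost of Moore's algorithm has the same order as the worst-case cost of Hopcroft's algorithm. However, all but $O(\log\log n)$ of its iterations are spent waiting for the sets $B_i$ to reach linear size, and these iterations do not split the large class $Q\setminus B_i$. Hopcroft's algorithm need not scan that class repeatedly. Does some implementation of it run in average time $O(n\log\log n)$ uniformly in $f$, as David \cite{Dav12} showed when $F$ is a uniform subset of the states?

\end{document}
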